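\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SO}{\mathbf S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\UP}{\operatorname{UP}}
\newcommand{\tW}{\widetilde W}

\begin{document}

\begin{center}{\Large\bf Stirling operators for deformed commutation relations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Under the canonical commutation relations on a space $X$, a product of particle densities $\rho(\xi)=\int_X\xi(x)a^+(x)a^-(x)\,\sigma(dx)$ is a sum of Wick products of densities, and the coefficients are the Stirling operators. Finkelshtein, Kondratiev, Lytvynov and Oliveira, who proved this, asked for a counterpart under the $q$-commutation relations, the $Q$-commutation relations, and the relations of type B. We solve this problem in all three cases. We derive an explicit Wick ordering formula for an arbitrary Wick-type relation, whose coefficients need not satisfy a braid relation or a norm bound and may depend on the number operator. For the $q$-relations, a set partition enters with weight $q$ raised to its intertwining number, and it prescribes the order of the annihilation operators. For $0<|q|<1$ and at least two modes, the expansion is unique in every nonzero bounded representation, and it cannot be reduced to Wick products of densities. In the Fock representation of the $Q$-relations, such a reduction is possible if and only if $|Q|\in\{0,1\}$ almost everywhere off the diagonal. We also obtain inversion formulas.
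}

\section{Introduction}

Stirling numbers of the second kind count set partitions. They also solve an ordering problem: if $a^-a^+=a^+a^-+1$, then
$$(a^+a^-)^n=\sum_{k=1}^nS(n,k)(a^+)^k(a^-)^k,$$
as was shown by Katriel \cite{Katriel}. For the relation $a^-a^+=qa^+a^-+1$, the same formula holds with $q$-Stirling numbers \cite{KK}. Many other deformations of a single pair of operators have been studied, see \cite{MOS} for recent work and references.

Finkelshtein, Kondratiev, Lytvynov and Oliveira \cite{FKLO} replaced the single pair by a field $(a^+(x),a^-(x))_{x\in X}$ over a locally compact Polish space $X$ with a reference measure $\sigma$. Let $\rho(x)=a^+(x)a^-(x)$, $\rho(\xi)=\int_X\xi(x)\rho(x)\,\sigma(dx)$, and
\begin{equation}\label{nested}
{:}\rho(x_1)\dotsm\rho(x_k){:}=a^+(x_1)\dotsm a^+(x_k)a^-(x_k)\dotsm a^-(x_1).
\end{equation}
Their Theorem 7.6 states that the canonical commutation relations (CCR) imply
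\begin{equation}\label{source}
\rho(\xi_1)\dotsm\rho(\xi_n)=\sum_{k=1}^n\int_{X^k}g_k(x_1,\dots,x_k)\,{:}\rho(x_1)\dotsm\rho(x_k){:}\,d\sigma^{\otimes k},
\end{equation}
where $g_k$ is the image of the symmetric product $\xi_1\odot\dots\odot\xi_n$ under a Stirling operator of the second kind. In \cite[Section 9]{FKLO} they observe that a formula of this shape also holds for the anyon and the free relations. They pose as an open problem the Wick ordering of $\rho(\xi_1)\dotsm\rho(\xi_n)$ under
\begin{equation}\label{QCR}
a^-(x)a^+(y)=\delta(x,y)+Q(x,y)\,a^+(y)a^-(x),
\end{equation}
first for a constant $Q=q$ with $0<|q|<1$ (the $q$-CR of \cite{BS91}), then for a Hermitian function with $|Q|\le1$ (the $Q$-CR of \cite{BLW}), and finally under the relations of type B from \cite{BEH}. They ask, in particular, whether deformed Stirling operators can be chosen so that \eqref{source} remains true.

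In this paper we answer these questions. For the $q$-CR the expansion is
\begin{multline}\label{qformula}
\rho(\xi_1)\dotsm\rho(\xi_n)=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}q^{\iota(\lambda)}\int_{X^k}\prod_{b=1}^k\prod_{j\in\lambda_b}\xi_j(x_b)\\
\times a^+(x_1)\dotsm a^+(x_k)\,a^-(x_{\pi_\lambda(k)})\dotsm a^-(x_{\pi_\lambda(1)})\,d\sigma^{\otimes k}.
\end{multline}
Here $\UP(n,k)$ is the set of partitions of $\{1,\dots,n\}$ into $k$ blocks, and $\iota(\lambda)$ is the intertwining number of Ehrenborg and Readdy \cite{ER}. The creation operators stand in the order of the minima of the blocks, and the annihilation operators in the order of the maxima. We show that this dependence on the order cannot be removed. Thus a deformed Stirling operator takes its values in operators on $L^2(X^k)$, rather than in functions on $X^k$.

The paper is arranged as follows. In Section \ref{prel}, we write the commutation relations in a form that gives a direct meaning to all the integrals above, whether or not $\sigma$ has atoms.

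In Section \ref{stir}, we define the deformed Stirling operators and prove Katriel's formula for an arbitrary relation of Wick type (Theorem \ref{main}). In Section \ref{expl}, we evaluate these operators for the $Q$-CR (Theorem \ref{thmQ}) and for type B (Theorem \ref{thmB}).

Section \ref{uniq} deals with uniqueness. If $\|Q\|_\infty<1$, $Q\ne0$ a.e., and there are at least two modes, then the coefficients of a Wick expansion are unique in \emph{every} nonzero bounded representation (Theorem \ref{unique}). Consequently, all $k!$ orders of the annihilation operators are needed once there are $k$ modes. The proof uses the invertibility of a certain operator, which is established in the Appendix.

In Section \ref{diag}, we decide when a formula of the shape \eqref{source} exists. In the Fock representation of the $Q$-CR this happens exactly when $|Q(x,y)|\in\{0,1\}$ for a.a.\ $(x,y)$ with $x\neq y$, and exactly when the densities commute (Theorem \ref{dich}). With at least two modes and $0<|q|<1$, no such formula exists in any nonzero bounded representation of the $q$-CR (Theorem \ref{nogo}), nor in the Fock representation of type B (Proposition \ref{nogoB}).

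Section \ref{inv} is devoted to inversion. The densities of the $q$-CR generate a free algebra, so the inversion formula of \cite{FKLO} has no polynomial analogue. We give two substitutes, one for non-atomic $\sigma$ and one for discrete $X$. Section \ref{open} states a question that we leave open.

Several ingredients are known. Wick algebras were introduced in \cite{JSW}, and the operators $R_k$ below are standard in their theory \cite{BS94,JSW}. Deformed Wick theorems appear in \cite{EP,Krolak,MSS}, and the passage from chains of contractions to set partitions is classical, see \cite{BF}. For finite $X$, formula \eqref{qformula} could also be obtained by combining these two devices. The closest work in the continuum is due to Anshelevich \cite{A01,A04}. In the $q$-Fock space, $\rho(\xi)$ is his gauge operator. He expands products of sums of creation, annihilation and gauge operators over set partitions, in terms of Wick products that are characterized by their action on the vacuum. Ejsmont \cite{Ejs} computes vacuum moments of such sums in type B. Those formulas do not give the normal ordering of $\rho(\xi_1)\dotsm\rho(\xi_n)$, an operator that annihilates the vacuum. For finitely many modes, uniqueness of Wick expansions in the Fock representation follows from \cite{JPS}.

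\section{Preliminaries}\label{prel}

\subsection{Deformed commutation relations}

Let $X$ be a locally compact Polish space, let $\sigma$ be a nonzero positive Radon measure on $X$, and let $\HH:=L^2(X,\sigma)$ be the complex $L^2$-space. Its dimension is the number of modes. We write $\LL(\HH)$ for the bounded operators on $\HH$, and $\mathcal F(X^n)$ for the bounded measurable functions on $X^n$ with compact support. A bounded function on $X^k$ is identified with the operator of multiplication by it in $\HH^{\otimes k}$. For $A\in\LL(\HH)$, we denote by $A^{[i]}$ the operator $A$ acting in the $i$th tensor factor. For $\pi\in\mathfrak S_k$, let
$$(\Pi_\pi\varphi)(x_1,\dots,x_k):=\varphi(x_{\pi(1)},\dots,x_{\pi(k)}),$$
and let $\Pi$ be the flip in $\HH^{\otimes2}$.

\begin{definition}\label{rep}
Let $G(m)\in\LL(\HH)$ and $T(m)\in\LL(\HH^{\otimes2})$, $m\in\mathbb Z$, be arbitrary. A \emph{representation of the $(G,T)$-relation} consists of Hilbert spaces $V_m$ and bounded operators
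$$a^+:\HH\otimes V_m\to V_{m+1},\qquad a^-:V_{m+1}\to\HH\otimes V_m$$
such that, on each $\HH\otimes V_m$,
\begin{equation}\label{rel}
a^-a^+=G(m)\otimes1+(1\otimes a^+)(T(m)\otimes1)(1\otimes a^-).
\end{equation}
We denote by $V$ the algebraic direct sum of the $V_m$, and by $N$ the operator equal to $m$ on $V_m$. If $a^-=(a^+)^*$, we speak of a \emph{$*$-representation}.

When $G$ and $T$ do not depend on $m$, a \emph{bounded representation} is a single Hilbert space $V$ with bounded operators $a^+:\HH\otimes V\to V$ and $a^-:V\to\HH\otimes V$ satisfying \eqref{rel}. It is covered by the first definition if all $V_m$ are taken to be copies of this space.
\end{definition}

The vector $a^-v$ is a $V$-valued function on $X$, and we denote its value at $x$ by $a^-(x)v$. For $F\in\HH\otimes V$, we write $a^+F=\int_Xa^+(x)F(x)\,\sigma(dx)$.

\begin{remark}
If $\dim\HH<\infty$, the topology plays no role in Sections \ref{stir} and \ref{expl}, and the $V_m$ may be arbitrary vector spaces. Those sections then apply to every module over every Wick algebra in the sense of \cite{JSW}.
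\end{remark}

\begin{example}[$Q$-CR]\label{exQ}
Let $Q:X^2\to\mathbb C$ be measurable, with $|Q|\le1$ and $Q(y,x)=\overline{Q(x,y)}$. Put $G=1$ and $T=Q\Pi$, that is, $(T\varphi)(x,y)=Q(x,y)\varphi(y,x)$. Then \eqref{rel} is the relation \eqref{QCR} integrated against $F(y)$. The operator $T$ is a self-adjoint contraction, $T^2=|Q|^2$, and the braid relation $T_1T_2T_1=T_2T_1T_2$ holds, where $T_i$ denotes $T$ acting in the factors $i$ and $i+1$.

Every self-adjoint contraction $T$ satisfying the braid relation has a \emph{Fock representation} \cite{BS94,BLW}. Let $T_\pi$ be the product of the $T_i$ along a reduced word for $\pi\in\mathfrak S_m$. Then $P_m:=\sum_\pi T_\pi\ge0$, and $V_m$ is the completion of $\HH^{\otimes m}/\ker P_m$ in the scalar product $\langle\cdot,P_m\,\cdot\rangle$. Here $V_0=\mathbb C$ and $V_m=0$ for $m<0$. The operator $a^+$ is induced by the identity map, and $a^-=(a^+)^*$. If $\|T\|<1$, the norms of $a^\pm$ are bounded uniformly in $m$, so the Hilbert direct sum of the $V_m$ is a bounded representation.
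\end{example}

\begin{example}[Type B]\label{exB}
Let $\alpha,q\in(-1,1)$ and let $J$ be a self-adjoint involution in $\HH$. The relations of \cite{BEH} are \eqref{rel} with $G(m)=1+\alpha q^{2m}J$ and $T=q\Pi$, where $V_m=0$ for $m<0$ and $0^0=1$. In their Fock representation, $V_m$ is $\HH^{\otimes m}$ with an equivalent scalar product. If the tensor factors in \cite{BEH} are read from right to left, then $a^+$ is the identity map, $a^-=G(0)$ on $V_1$, and on $V_2$
\begin{equation}\label{RB}
a^-=R:=G(1)\otimes1+q\Pi(1\otimes G(0)).
\end{equation}
The operator $(1\otimes G(0))R$ is the type B symmetrizer. It is injective \cite[Section 2]{BEH} and lies in a finite-dimensional algebra. Hence $R$ is invertible.
\end{example}

For the $q$-CR, Definition \ref{rep} includes all representations by bounded operators in the usual sense.

\begin{proposition}
Let $q\in(-1,1)$. Let $f\mapsto a^+(f)$ be a linear map from $\HH$ into the bounded operators on a Hilbert space $V$, such that $a^+(f)^*a^+(g)=\langle f,g\rangle+qa^+(g)a^+(f)^*$. Then $f\otimes v\mapsto a^+(f)v$ extends to a bounded operator $a^+:\HH\otimes V\to V$, which defines a bounded $*$-representation with $G=1$, $T=q\Pi$.
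\end{proposition}

\begin{proof}
Let $w$ be the restriction of this map to $\HH_0\otimes V$, where $\HH_0\subset\HH$ is finite-dimensional. Then $w$ is bounded, and the assumed relation says that $w^*w=1+q(1\otimes w)(\Pi\otimes1)(1\otimes w^*)$. Hence $\|w\|^2\le1+|q|\,\|w\|^2$, so $\|w\|^2\le(1-|q|)^{-1}$ for every $\HH_0$. Therefore $a^+$ is bounded. Tested between elementary tensors, \eqref{rel} is the assumed relation.
\end{proof}

\subsection{Wick monomials}

Fix a representation and $m\in\mathbb Z$. For $k\ge0$, let $E_k:=\HH^{\otimes k}\otimes V_{m-k}$, and for $k\ge1$ let
$$u_k:=1^{\otimes(k-1)}\otimes a^+:E_k\to E_{k-1},\qquad d_k:=1^{\otimes(k-1)}\otimes a^-:E_{k-1}\to E_k.$$
Let $G_i$ be $G(m-i)$ acting in the $i$th factor, and let $T_i$ be $T(m-i)$ acting in the factors $i$ and $i+1$. Then \eqref{rel} gives
\begin{equation}\label{ud}
d_ku_k=G_k+u_{k+1}T_kd_{k+1}.
\end{equation}
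An operator on $\HH^{\otimes j}$ will always act in the first $j$ factors. It commutes with $u_k$ and $d_k$ for $k>j$.

For $K\in\LL(\HH^{\otimes k})$, we define the \emph{Wick monomial with symbol $K$} on $V_m$, and an auxiliary operator on $E_1$, by
$$W_k(K):=u_1\dotsm u_k\,K\,d_k\dotsm d_1,\qquad \tW_k(K):=u_2\dotsm u_k\,K\,d_k\dotsm d_2.$$
Thus $\tW_1(K)=K\otimes1$ and $W_k(K)=a^+\tW_k(K)a^-$. We put $W_0(c):=c1$ for $c\in\mathbb C$. The symbol may depend on $m$. Since $(d_k\dotsm d_1v)(x_1,\dots,x_k)=a^-(x_k)\dotsm a^-(x_1)v$, we have, for a bounded function $g$,
\begin{equation}\label{Wpi}
W_k(g\Pi_\pi)=\int_{X^k}g(x_1,\dots,x_k)\,a^+(x_1)\dotsm a^+(x_k)a^-(x_{\pi(k)})\dotsm a^-(x_{\pi(1)})\,d\sigma^{\otimes k}.
\end{equation}
In particular, $W_k(g)$ is the integral of $g$ against the Wick product \eqref{nested}. The \emph{particle density} is
$$\rho(A):=W_1(A)=a^+(A\otimes1)a^-,\qquad A\in\LL(\HH).$$
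For $A=\xi\in\mathcal F(X)$, it is the operator $\rho(\xi)$ of the Introduction.

\begin{remark}
In \cite{FKLO}, the Wick products are \emph{defined} by a recursion, as polynomials in the densities. This allows an arbitrary vector space and a complex $\sigma$. By Proposition \ref{free} below, no such definition is possible for the $q$-CR, which is why we work with Definition \ref{rep}.
\end{remark}

\section{Deformed Stirling operators and Katriel's formula}\label{stir}

We number the blocks of $\lambda=\{\lambda_1,\dots,\lambda_k\}\in\UP(n,k)$ so that $\min\lambda_1<\dots<\min\lambda_k$. For $j\in\{1,\dots,n\}$, let $j^+$ be the next element of the block of $j$, and put $j^+:=n+1$ if $j$ is the maximum of its block. Define
$$h_j=h_j(\lambda):=\text{the number of blocks of $\lambda$ that meet the open interval }(j,j^+).$$
Note that $0\le h_j\le k-1$. For $A_1,\dots,A_n\in\LL(\HH)$, let
\begin{equation}\label{Theta}
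\Theta_j^\lambda:=\begin{cases}A_j^{[1]}\,T_1\dotsm T_{h_j}\,G_{h_j+1},&\text{if }j^+\le n,\\[1mm]
A_j^{[1]}\,T_1\dotsm T_{h_j},&\text{if }j^+=n+1,\end{cases}
\end{equation}
an empty product being the identity. The \emph{deformed Stirling operator of the second kind} is the linear map $\SO(n,k)$ from the $n$th algebraic tensor power of $\LL(\HH)$ into $\LL(\HH^{\otimes k})$ given by
\begin{equation}\label{Sdef}
\SO(n,k)(A_1\otimes\dots\otimes A_n):=\sum_{\lambda\in\UP(n,k)}\Theta_1^\lambda\Theta_2^\lambda\dotsm\Theta_n^\lambda.
\end{equation}
We set $\SO(n,k):=0$ if $k=0$ or $k>n$. These operators do not depend on the representation, and they depend on $m$ only through $G$ and $T$. Finally, let
$$R_k:=\sum_{i=1}^kT_1\dotsm T_{i-1}G_i\in\LL(\HH^{\otimes k}).$$

\begin{proposition}\label{rec}
We have $\SO(1,1)A=A$ and, for $F=A_1\otimes\dots\otimes A_n$ and $1\le k\le n+1$,
$$\SO(n+1,k)(A\otimes F)=A^{[1]}T_1\dotsm T_{k-1}\big(\SO(n,k-1)F\otimes1\big)+A^{[1]}R_k\,\SO(n,k)F.$$
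\end{proposition}

\begin{proof}
Give $A$ the index $0$. A partition of $\{0,1,\dots,n\}$ into $k$ blocks arises in exactly one of two ways. The first is to add the block $\{0\}$ to some $\lambda\in\UP(n,k-1)$. Then $0^+=n+1$ and $h_0=k-1$, which gives the first term. The second is to add $0$ to the block $\lambda_i$ of some $\lambda\in\UP(n,k)$. Then the blocks meeting $(0,0^+)$ are $\lambda_1,\dots,\lambda_{i-1}$, so $h_0=i-1$, and summation over $i$ gives the second term. In both cases, $j^+$ and $h_j$ do not change for $j\ge1$.
\end{proof}

\begin{theorem}[Deformed Katriel's formula]\label{main}
In every representation of every $(G,T)$-relation, and for all $A_1,\dots,A_n\in\LL(\HH)$, we have on each $V_m$
\begin{equation}\label{katriel}
\rho(A_1)\dotsm\rho(A_n)=\sum_{k=1}^nW_k\big(\SO(n,k)(A_1\otimes\dots\otimes A_n)\big).
\end{equation}
\end{theorem}

The proof rests on one commutation identity, which will be used again in Section \ref{uniq} and in the Appendix.

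\begin{lemma}\label{leib}
For $k\ge1$ and $K\in\LL(\HH^{\otimes k})$,
$$a^-a^+\,\tW_k(K)=\tW_k(R_kK)+\tW_{k+1}\big(T_1\dotsm T_k(K\otimes1)\big).$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{leib2}
d_1u_1\dotsm u_k=u_2\dotsm u_kR_k+u_2\dotsm u_{k+1}T_1\dotsm T_k\,d_{k+1}.
\end{equation}
For $k=1$, this is \eqref{ud}. To pass from $k$ to $k+1$, multiply by $u_{k+1}$ on the right and apply \eqref{ud} to $d_{k+1}u_{k+1}$. Then use that $R_k$ commutes with $u_{k+1}$, that $T_1\dotsm T_k$ commutes with $u_{k+2}$, and that $R_{k+1}=R_k+T_1\dotsm T_kG_{k+1}$. This proves \eqref{leib2}. It remains to multiply \eqref{leib2} on the right by $Kd_k\dotsm d_2$ and to note that $d_{k+1}$ commutes with $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply the identity of Lemma \ref{leib} by $a^+A^{[1]}$ on the left and by $a^-$ on the right. Since $A^{[1]}$ commutes with $u_2,u_3,\dots$, we get
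$$\rho(A)W_k(K)=W_k(A^{[1]}R_kK)+W_{k+1}\big(A^{[1]}T_1\dotsm T_k(K\otimes1)\big).$$
Now \eqref{katriel} follows by induction on $n$ from Proposition \ref{rec}.
\end{proof}

\begin{remark}
Let $X$ be a single point, $G=1$ and $T=q$. Then $R_k=[k]_q:=1+q+\dots+q^{k-1}$, and Proposition \ref{rec} is the recurrence $S_q(n+1,k)=q^{k-1}S_q(n,k-1)+[k]_qS_q(n,k)$. Theorem \ref{main} then reduces to the formula of Katriel and Kibler \cite{KK}.
\end{remark}

\section{Explicit form of the Stirling operators}\label{expl}

\subsection{The $Q$-commutation relations}

Let $\lambda\in\UP(n,k)$, and let $b(j)$ be the number of the block containing $j$. For $b<c$, list the elements of $\lambda_b\cup\lambda_c$ in increasing order, and let $\iota_{bc}$ be the number of pairs of neighbours in this list that belong to different blocks. Then $\iota_{bc}\ge1$, and $\iota_{bc}$ is odd if and only if $\max\lambda_b<\max\lambda_c$. The sum $\iota(\lambda):=\sum_{b<c}\iota_{bc}$ is the \emph{intertwining number} of $\lambda$, see \cite{ER}. Define $\pi_\lambda\in\mathfrak S_k$ by
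$$\max\lambda_{\pi_\lambda(1)}>\dots>\max\lambda_{\pi_\lambda(k)}.$$
For $f\in\mathcal F(X^n)$ and $Q$ as in Example \ref{exQ}, put
\begin{align*}
f_\lambda(x_1,\dots,x_k)&:=f(x_{b(1)},\dots,x_{b(n)}),\\
Q_\lambda(x_1,\dots,x_k)&:=\prod_{b<c}Q(x_b,x_c)^{\lceil\iota_{bc}/2\rceil}\,Q(x_c,x_b)^{\lfloor\iota_{bc}/2\rfloor}.
\end{align*}

\begin{theorem}\label{thmQ}
For the $Q$-CR and $f=\xi_1\otimes\dots\otimes\xi_n$ with $\xi_j\in\mathcal F(X)$, we have $\SO(n,k)f=\sum_{\lambda\in\UP(n,k)}Q_\lambda f_\lambda\Pi_{\pi_\lambda}$. Hence, in every representation,
\begin{equation}\label{Qformula}
\rho(\xi_1)\dotsm\rho(\xi_n)=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}W_k\big(Q_\lambda f_\lambda\Pi_{\pi_\lambda}\big).
\end{equation}
For $Q\equiv q$, this is formula \eqref{qformula}.
\end{theorem}

\begin{proof}
Fix $\lambda$ and write $h=h_j$. By \eqref{Theta},
$$(\Theta_j^\lambda\varphi)(y_1,\dots,y_k)=\xi_j(y_1)\prod_{i=2}^{h+1}Q(y_1,y_i)\;\varphi(y_2,\dots,y_{h+1},y_1,y_{h+2},\dots,y_k).$$
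So, to evaluate $\Theta_1^\lambda\dotsm\Theta_n^\lambda\varphi$ at $\mathbf y^1:=(x_1,\dots,x_k)$, we form lists $\mathbf y^2,\dots,\mathbf y^{n+1}$, where $\mathbf y^{j+1}$ is obtained from $\mathbf y^j$ by moving its first entry past the next $h_j$ entries.

We claim that $\mathbf y^j$ begins with the variables of the blocks meeting $\{j,\dots,n\}$, ordered by their least elements in this set, and continues with the variables of the other blocks, in decreasing order of their maxima. This holds for $j=1$. If it holds for $j$, then the first entry of $\mathbf y^j$ is $x_{b(j)}$, and the next $h_j$ entries belong exactly to the blocks meeting $(j,j^+)$. Moving $x_{b(j)}$ past them puts it in the place required for $j+1$, both when $j^+\le n$ and when $j^+=n+1$. The claim follows.

In particular, $\mathbf y^{n+1}=(x_{\pi_\lambda(1)},\dots,x_{\pi_\lambda(k)})$, and the factors $\xi_j(x_{b(j)})$ multiply to $f_\lambda$. For $b\ne c$, the factor $Q(x_b,x_c)$ occurs once for each $j\in\lambda_b$ such that $\lambda_c$ meets $(j,j^+)$. This condition means that the successor of $j$ in $\lambda_b\cup\lambda_c$ lies in $\lambda_c$. If $b<c$, the increasing list of $\lambda_b\cup\lambda_c$ starts in $\lambda_b$, and the two kinds of change of block alternate. Hence $Q(x_b,x_c)$ occurs $\lceil\iota_{bc}/2\rceil$ times and $Q(x_c,x_b)$ occurs $\lfloor\iota_{bc}/2\rfloor$ times.
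\end{proof}

The last count also shows that $\sum_jh_j=\iota(\lambda)$.

\begin{example}
Write $a_i^\pm:=a^\pm(x_i)$. Under the $q$-CR,
\begin{align*}
\rho(\xi_1)\rho(\xi_2)\rho(\xi_3)={}&\rho(\xi_1\xi_2\xi_3)+q\int\big(\xi_1\xi_2\otimes\xi_3+\xi_1\otimes\xi_2\xi_3\big)\,a_1^+a_2^+a_1^-a_2^-\,d\sigma^{\otimes2}\\
&+q^2\int(\xi_1\xi_3\otimes\xi_2)\,a_1^+a_2^+a_2^-a_1^-\,d\sigma^{\otimes2}\\
&+q^3\int(\xi_1\otimes\xi_2\otimes\xi_3)\,a_1^+a_2^+a_3^+a_1^-a_2^-a_3^-\,d\sigma^{\otimes3}.
\end{align*}
\end{example}

The next statement deforms the moment formula for the Poisson functional in \cite[Theorem 6.1]{FKLO}.

\begin{corollary}
In a bounded $*$-representation of the $Q$-CR, let $v$ be a unit vector with $a^-v=\varphi\otimes v$, and let $\omega:=|\varphi|^2\sigma$. Then
$$\langle v,\rho(\xi_1)\dotsm\rho(\xi_n)v\rangle=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}\int_{X^k}Q_\lambda\,(\xi_1\otimes\dots\otimes\xi_n)_\lambda\,d\omega^{\otimes k}.$$
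\end{corollary}

\begin{proof}
We have $d_k\dotsm d_1v=\varphi^{\otimes k}\otimes v$, so $\langle v,W_k(g\Pi_\pi)v\rangle=\int g\,d\omega^{\otimes k}$ for every $\pi$. Now apply \eqref{Qformula}.
\end{proof}

In the $q$-Fock space, such a vector is obtained by normalizing $\sum_m\varphi^{\otimes m}/[m]_q!$, provided $(1-q)\|\varphi\|^2<1$.

\subsection{The relations of type B}

For $\lambda\in\UP(n,k)$, let $I$ be a subset of $\{j\mid j^+\le n\}$. Define
$$B_b^I:=\prod_{j\in\lambda_b}\big(A_jJ^{\chi_I(j)}\big),\qquad e(\lambda,I):=\iota(\lambda)+2\sum_{j\in I}(k-1-h_j),$$
where $\chi_I$ is the indicator function of $I$ and the product is taken in increasing order of $j$.

\begin{theorem}\label{thmB}
In every representation of the relations of type B, and for all $A_1,\dots,A_n\in\LL(\HH)$,
\begin{multline*}
\rho(A_1)\dotsm\rho(A_n)=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}\sum_I\alpha^{|I|}q^{e(\lambda,I)}\\
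\times u_1\dotsm u_k\Big[(B_1^I\otimes\dots\otimes B_k^I)\Pi_{\pi_\lambda}\otimes q^{2|I|N}\Big]d_k\dotsm d_1.
\end{multline*}
\end{theorem}

\begin{proof}
We work on $V_m$. The terms with $k>m$ vanish, so let $k\le m$. Put $\gamma_j:=G(m-h_j-1)$ if $j^+\le n$, and $\gamma_j:=1$ otherwise. We have $T_1\dotsm T_{h_j}=q^{h_j}Z_j$, where $Z_j$ is the cyclic permutation operator that brings the factor $h_j+1$ to the first place. Hence $\Theta_j^\lambda=q^{h_j}(A_j\gamma_j)^{[1]}Z_j$.

By the proof of Theorem \ref{thmQ}, $(Z_1\dotsm Z_{j-1}\varphi)(x_1,\dots,x_k)=\varphi(\mathbf y^j)$, and the first entry of $\mathbf y^j$ is $x_{b(j)}$. Therefore $Z_1\dotsm Z_{j-1}Y^{[1]}=Y^{[b(j)]}Z_1\dotsm Z_{j-1}$ for all $Y\in\LL(\HH)$, and $Z_1\dotsm Z_n=\Pi_{\pi_\lambda}$. It follows that
$$\Theta_1^\lambda\dotsm\Theta_n^\lambda=q^{\iota(\lambda)}\bigg(\bigotimes_{b=1}^k\prod_{j\in\lambda_b}(A_j\gamma_j)\bigg)\Pi_{\pi_\lambda}.$$
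For $j^+\le n$, we have $\gamma_j=1+\alpha q^{2(k-1-h_j)}q^{2(m-k)}J$. Expand the products, note that $N=m-k$ on the last factor of $E_k$, and apply Theorem \ref{main}.
\end{proof}

Thus the operator $q^{2N}$, which is already present in the relations, appears only between the creation and the annihilation operators, and with a power at most $n-k$.

\section{Uniqueness of the expansion}\label{uniq}

The argument of this section does not use a vacuum vector. It relies on Lemma \ref{invert} of the Appendix: if $\|Q\|_\infty<1$, then $a^-a^+$ is invertible in every bounded representation of the $Q$-CR. So $a^+$ is injective and $a^-$ is surjective, and for $F\in\LL(\HH\otimes V)$,
\begin{equation}\label{cancel}
a^+Fa^-=0\quad\Longrightarrow\quad F=0.
\end{equation}
For an operator $K$ on a space $\HH\otimes\mathcal K$ and $f,g\in\HH$, we define the \emph{slice} $K^{f,g}\in\LL(\mathcal K)$ by $\langle\varphi,K^{f,g}\psi\rangle=\langle f\otimes\varphi,K(g\otimes\psi)\rangle$. Since $u_k$ and $d_k$ with $k\ge2$ do not act in the first factor,
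\begin{equation}\label{slice}
\tW_k(K)^{f,g}=W_{k-1}(K^{f,g}).
\end{equation}

\begin{theorem}\label{unique}
Assume that $\|Q\|_\infty<1$, that $Q\ne0$ a.e., and that $\dim\HH\ge2$. In any nonzero bounded representation of the $Q$-CR, if $\sum_{k=0}^nW_k(K_k)=0$ with $K_k\in\LL(\HH^{\otimes k})$, then all $K_k$ are zero. In particular, the Stirling operators are uniquely determined by \eqref{katriel}.
\end{theorem}

\begin{proof}
Call $(K_0,\dots,K_n)$ a \emph{relation of degree $n$} if $K_n\ne0$ and $\sum_kW_k(K_k)=0$. Suppose that relations exist, and take one of minimal degree $n$. Then $n\ge1$, because $V\ne0$. With $F:=\sum_{k=1}^n\tW_k(K_k)$, the relation reads $K_0+a^+Fa^-=0$.

If $K_0=0$, then $F=0$ by \eqref{cancel}. Choosing $f,g$ with $K_n^{f,g}\neq0$, we get from \eqref{slice} a relation of degree $n-1$, which is impossible. So every relation of degree $n$ has $K_0\ne0$. Consequently, any two such relations are proportional: otherwise a linear combination of them would be a relation of degree at most $n$ with zero constant term.

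We normalize $K_0=-1$, so that $a^+Fa^-=1$. Then $a^-a^+Fa^-=a^-$, and surjectivity of $a^-$ gives $a^-a^+F=1$. By Lemma \ref{leib}, this is an identity $\sum_{k=1}^{n+1}\tW_k(M_k)=0$ in which
$$M_1=K_1-1,\qquad M_{n+1}=T_1\dotsm T_n(K_n\otimes1).$$
By \eqref{slice}, each sequence $(M_1^{f,g},\dots,M_{n+1}^{f,g})$ is either zero or a relation of degree $n$. Hence it equals $-M_1^{f,g}\,(K_0,\dots,K_n)$. Comparing the last entries, we obtain
\begin{equation}\label{top}
T_1\dotsm T_n(K_n\otimes1)=B\otimes K_n,\qquad B:=1-K_1.
\end{equation}

Since $\dim\HH\ge2$, there is a Borel set $\Delta$ such that both $\Delta$ and $X\setminus\Delta$ have positive measure. Let $\chi$ be the indicator function of either set. Since $\chi^{[1]}T_1\dotsm T_n=T_1\dotsm T_n\chi^{[n+1]}$, formula \eqref{top} gives
$$\chi B\otimes K_n=T_1\dotsm T_n(K_n\otimes\chi)=B\otimes K_n\chi^{[n]}.$$
The middle term is nonzero, because $Q\ne0$ a.e.\ and so each $T_i$ is injective. Therefore $B\ne0$ and $\chi B=cB$ for some $c\ne0$. As $\chi^2=\chi$, we have $c=1$. Adding the equalities $\chi B=B$ for the two choices of $\chi$ gives $B=2B$, a contradiction.
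\end{proof}

\begin{remark}\label{sharp}
None of the three assumptions can be omitted. In each of the following bounded $*$-representations, $\rho(1)$ is a scalar. For $Q=0$ and finite $X$, take isometries satisfying the Cuntz relations. For a single point, take $V=\mathbb C$ and $a^\pm=(1-q)^{-1/2}$. Finally, let $X=\{x,y\}$ with the counting measure, $Q(x,x)=Q(y,y)=-1$, and $Q(x,y)=q$. Take $V=\mathbb C^2$, $a^-(x)=c$ and $a^-(y)=c^*$, where $c^2=0$ and $cc^*+c^*c=1$.
\end{remark}

\begin{corollary}
Under the assumptions of Theorem \ref{unique}, let $\dim\HH\ge k$ and $\pi\in\mathfrak S_k$. Then some product of $2k$ densities $\rho(\xi_j)$ has no Wick expansion whose symbol of degree $k$ is of the form $\sum_{\pi'\ne\pi}g_{\pi'}\Pi_{\pi'}$ with functions $g_{\pi'}$.
\end{corollary}

\begin{proof}
Let $\lambda$ have the blocks $\lambda_b=\{b,\,2k+1-\pi^{-1}(b)\}$, so that $\pi_\lambda=\pi$. Choose disjoint precompact sets $\Delta_1,\dots,\Delta_k$ of positive measure and let $\xi_j:=\chi_{\Delta_{b(j)}}$. Only refinements of $\lambda$ contribute to \eqref{Qformula}, so the symbol of degree $k$ is $Q_\lambda\chi_{\Delta_1\times\dots\times\Delta_k}\Pi_\pi$. Apply it to the indicator function of $\Delta_{\pi(1)}\times\dots\times\Delta_{\pi(k)}$ and restrict the result to $\Delta_1\times\dots\times\Delta_k$. We get $Q_\lambda\ne0$, whereas each $g_{\pi'}\Pi_{\pi'}$ with $\pi'\ne\pi$ gives zero. Now use Theorem \ref{unique}.
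\end{proof}

\section{When Wick products of densities suffice}\label{diag}

We say that a representation has the \emph{diagonal Katriel property} if each product $\rho(\xi_1)\dotsm\rho(\xi_n)$ with $\xi_j\in\mathcal F(X)$ is a finite sum $\sum_{k\ge1}W_k(g_k)$, where the $g_k$ are bounded measurable \emph{functions}. This is necessary for \eqref{source} to hold with any choice of Stirling operators. Define
$$\kappa(x,y):=\begin{cases}|Q(x,y)|,&x\ne y,\\ Q(x,x),&x=y,\end{cases}\qquad \kappa_\lambda(x_1,\dots,x_k):=\prod_{b<c}\kappa(x_b,x_c)^{\iota_{bc}}.$$

\begin{theorem}\label{dich}
For the Fock representation of the $Q$-CR, the following are equivalent:
\begin{itemize}
\item[(i)] it has the diagonal Katriel property;
\item[(ii)] the operators $\rho(\xi)$, $\xi\in\mathcal F(X)$, commute;
\item[(iii)] $|Q(x,y)|\in\{0,1\}$ for $\sigma^{\otimes2}$-a.a.\ $(x,y)$ with $x\ne y$.
\end{itemize}
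If these conditions hold, then, with $f=\xi_1\otimes\dots\otimes\xi_n$,
\begin{equation}\label{kappa}
\rho(\xi_1)\dotsm\rho(\xi_n)=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}\int_{X^k}\kappa_\lambda f_\lambda\,{:}\rho(x_1)\dotsm\rho(x_k){:}\,d\sigma^{\otimes k}.
\end{equation}
If they fail, then {\rm(i)} fails already for $n=2$ on the two-particle space.
\end{theorem}

\begin{proof}
\emph{Assume} (iii). Let $\mathcal E:=\{(x,y)\mid x\ne y,\ |Q(x,y)|=1\}$. We first recall the exchange relation from \cite{BLW}. For $m\ge2$, we have $P_m=\big(\sum_{\pi(1)<\pi(2)}T_\pi\big)(1+T_1)$ and $(1+T)(1-T)\chi_{\mathcal E}=(1-|Q|^2)\chi_{\mathcal E}=0$. Hence $u_1u_2(1-T_1)\chi_{\mathcal E}=0$, and taking adjoints,
\begin{equation}\label{exch}
\chi_{\mathcal E}(1-T_1)d_2d_1=0.
\end{equation}
Let $v\in V_m$ and $\Phi:=d_k\dotsm d_1v$. Applying \eqref{exch} to $d_{i+1}d_i$, we get, for a.a.\ $(y_1,\dots,y_k)$ with $(y_i,y_{i+1})\in\mathcal E$,
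$$\Phi(\dots,y_i,y_{i+1},\dots)=Q(y_i,y_{i+1})\,\Phi(\dots,y_{i+1},y_i,\dots).$$
If $y_i=y_{i+1}$, the same identity holds trivially with the factor $1$.

We show that $Q_\lambda\Pi_{\pi_\lambda}\Phi=\kappa_\lambda\Phi$ a.e. Both sides vanish where $Q(x_b,x_c)=0$ for some $b<c$. At almost every other point, each pair $(x_b,x_c)$ lies in $\mathcal E$ or on the diagonal. Bring $(x_{\pi_\lambda(1)},\dots,x_{\pi_\lambda(k)})$ to the order $(x_1,\dots,x_k)$ by adjacent transpositions, exchanging each inverted pair once. The pair $b<c$ is inverted exactly when $\max\lambda_c>\max\lambda_b$, that is, when $\iota_{bc}$ is odd. If $x_b\ne x_c$, its exchange contributes $Q(x_c,x_b)$. So, for either parity, the total weight of such a pair is $|Q(x_b,x_c)|^{2\lceil\iota_{bc}/2\rceil}=1$. If $x_b=x_c$, the total weight is $Q(x_b,x_b)^{\iota_{bc}}$. This proves the identity, and \eqref{Qformula} turns into \eqref{kappa}. Thus (i) holds.

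In particular, $\rho(\xi)\rho(\psi)=W_1(\xi\psi)+W_2(\kappa\cdot(\xi\otimes\psi))$. For real $\xi$ and $\psi$, the right-hand side is self-adjoint on each $V_m$, and so are $\rho(\xi)$ and $\rho(\psi)$. Hence they commute, and (ii) follows by linearity.

\emph{Assume that} (iii) \emph{fails}. Then the symmetric set $\Omega:=\{(x,y)\mid x\ne y,\ 0<|Q(x,y)|<1\}$ has positive measure. The complement of the diagonal is a countable union of rectangles with disjoint precompact sides. So we can choose such a rectangle $\Delta_1\times\Delta_2$ that meets $\Omega$ in a set of positive measure. Let $\xi:=\chi_{\Delta_1}$ and $\psi:=\chi_{\Delta_2}$. By \eqref{Qformula},
\begin{equation}\label{two}
\rho(\xi)\rho(\psi)=W_2(\chi_{\Delta_1\times\Delta_2}T),\qquad \rho(\psi)\rho(\xi)=W_2(\chi_{\Delta_2\times\Delta_1}T).
\end{equation}
On $V_2$, the operator $W_2(K)$ is induced by $KP_2$, where $P_2=1+T$. Moreover, $W_1(g)=W_2(g\otimes1)$ there, and $W_k$ vanishes for $k>2$. Hence either (i) or (ii) would imply
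$$P_2\big(\chi_{\Delta_1\times\Delta_2}T-Y\big)P_2=0,$$
where $Y$ is a multiplication operator or $Y=\chi_{\Delta_2\times\Delta_1}T$. Multiply by $1-T$ on both sides. Since $1-T^2=1-|Q|^2$ is a symmetric function, we get $(1-|Q|^2)^2(\chi_{\Delta_1\times\Delta_2}T-Y)=0$. Apply this operator to $\chi_{\Delta_2\times\Delta_1}$ and restrict the result to $\Delta_1\times\Delta_2$. In both cases $Y$ contributes nothing, so $(1-|Q|^2)^2Q=0$ a.e.\ on $\Delta_1\times\Delta_2$. This contradicts the choice of the rectangle.
\end{proof}

\begin{remark}
The proof of \eqref{kappa} is valid in every representation in which (iii) and \eqref{exch} hold. For $Q\equiv1$, we have $\kappa_\lambda=1$, and symmetrization of the integrands gives the formula of \cite[Theorem 7.6]{FKLO}. The anyon and free cases of \cite[Section 9]{FKLO} correspond to $|Q|\equiv1$ and $Q\equiv0$.
\end{remark}

When $\|Q\|_\infty<1$, the answer does not depend on the representation.

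\begin{theorem}\label{nogo}
Let $\|Q\|_\infty<1$. A nonzero bounded representation of the $Q$-CR has the diagonal Katriel property if and only if $Q=0$ a.e.\ off the diagonal. In particular, if $0<|q|<1$ and $\dim\HH\ge2$, no nonzero bounded representation of the $q$-CR has this property.
\end{theorem}

\begin{proof}
If $Q=0$ a.e.\ off the diagonal, then $T$ is the operator of multiplication by $Q$, so all the symbols \eqref{Sdef} with $A_j=\xi_j$ are functions.

Conversely, let $\Delta_1,\Delta_2$ be disjoint precompact sets, $\xi:=\chi_{\Delta_1}$, $\psi:=\chi_{\Delta_2}$, and $K:=\xi^{[1]}T\psi^{[1]}=\chi_{\Delta_1\times\Delta_2}T$. By \eqref{two} and the assumption, $W_2(K)=\sum_{k\ge1}W_k(g_k)$. By \eqref{cancel}, $\tW_2(K)=\sum_{k\ge1}\tW_k(g_k)$. Multiply by $\xi^{[1]}$ on the left and by $\psi^{[1]}$ on the right. The left-hand side does not change, while the right-hand side vanishes because $\xi\psi=0$. So $\tW_2(K)=0$. By \eqref{slice}, $a^+(K^{f,g}\otimes1)a^-=0$ for all $f,g\in\HH$, and \eqref{cancel} gives $K=0$. Thus $Q=0$ a.e.\ on $\Delta_1\times\Delta_2$.
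\end{proof}

The assumption $\|Q\|_\infty<1$ is needed here. In the last example of Remark \ref{sharp}, we have $\rho(\xi)\rho(\psi)=\rho(\xi\psi)$ for every value of $q$.

\begin{proposition}\label{nogoB}
Let $q\ne0$ and $\dim\HH\ge2$. The Fock representation of type B does not have the diagonal Katriel property, even if the functions $g_k$ are allowed to depend on $N$.
\end{proposition}

\begin{proof}
Let $\xi,\psi$ be the indicator functions of disjoint precompact sets of positive measure. By Example \ref{exB}, the identity $\rho(\xi)\rho(\psi)=\sum_{k\ge1}W_k(g_k)$ on $V_2$ reads
$$\xi^{[1]}R\psi^{[1]}R=\big(g_1^{[1]}+g_2\,(1\otimes G(0))\big)R.$$
Cancel $R$, and multiply by $\xi^{[1]}$ on the left and by $\psi^{[1]}$ on the right. This gives $\xi^{[1]}R\psi^{[1]}=0$. Applying this operator to the vector $\psi\otimes h$ and using \eqref{RB}, we get
$$\xi G(1)\psi\otimes h+q\,\xi G(0)h\otimes\psi=0\quad\text{for all }h\in\HH.$$
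Since $G(0)$ is invertible and $\HH$ is not a union of two proper subspaces, we can choose $h\notin\mathbb C\psi$ with $\xi G(0)h\ne0$. This is a contradiction.
\end{proof}

\section{Inversion formulas}\label{inv}

\subsection{The algebra generated by the densities}

Under the CCR, Stirling operators of the first kind express the Wick products \eqref{nested} as polynomials in the densities \cite[Remark 7.9]{FKLO}. This property does not survive the deformation.

\begin{proposition}\label{free}
Let the assumptions of Theorem \ref{unique} hold, and let $\mathcal A$ be the space $\mathcal F(X)$ modulo equality a.e. Then the homomorphism from the tensor algebra of $\mathcal A$ into $\LL(V)$ that extends $\xi\mapsto\rho(\xi)$ is injective. If $\Delta_1,\Delta_2$ are disjoint precompact sets of positive measure, its range does not contain $W_2(\chi_{\Delta_1\times\Delta_2})$.
\end{proposition}

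\begin{proof}
Consider an element of the tensor algebra whose highest nonzero component is $f\in\mathcal A^{\otimes n}$. As a function on $X^n$, $f$ is not zero a.e. By \eqref{Qformula}, the image of this element has a Wick expansion with the highest symbol $f\prod_{b<c}Q(x_b,x_c)\,\Pi_\pi\ne0$, where $\pi(i)=n+1-i$. By Theorem \ref{unique}, the image is nonzero. If it equals $W_2(\chi_{\Delta_1\times\Delta_2})$, the same theorem gives $n=2$ and $fQ\Pi=\chi_{\Delta_1\times\Delta_2}$. Applying both sides to $\chi_{\Delta_1\times\Delta_2}$ and restricting to $\Delta_1\times\Delta_2$, we get $0=1$.
\end{proof}

\subsection{Non-atomic measures}

If $\sigma$ has no atoms, inversion becomes possible once polynomials are replaced by multiple integrals. We follow the method of Rota and Wallstrom \cite{RW}, which was applied to $q$-L\'evy processes in \cite{A01,A04}. In any representation of the $Q$-CR, define
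$$\rho^{\otimes n}(f):=\sum_{k=1}^n\sum_{\lambda\in\UP(n,k)}W_k(Q_\lambda f_\lambda\Pi_{\pi_\lambda}),\qquad f\in\mathcal F(X^n).$$
By Theorem \ref{thmQ}, this extends the map $\xi_1\otimes\dots\otimes\xi_n\mapsto\rho(\xi_1)\dotsm\rho(\xi_n)$. Suppose that $f_i\to f$ pointwise and boundedly, with supports in a fixed compact set. Then the symbols converge strongly, so $\rho^{\otimes n}(f_i)v\to\rho^{\otimes n}(f)v$ for all $v\in V$. By the monotone class theorem, $\rho^{\otimes n}$ is the only linear extension with this continuity property, and its values lie in the strong closure of the algebra generated by the densities. Thus $\rho^{\otimes n}(f)$ is the integral of $f$ against $\rho(dx_1)\dotsm\rho(dx_n)$.

For a partition $\nu$ of $\{1,\dots,n\}$, let $X_\nu$ be the set of $y\in X^n$ such that $y_i=y_j$ whenever $i$ and $j$ lie in the same block of $\nu$. We write $\nu\ge\lambda$ if $\lambda$ refines $\nu$. In that case, let $r_C$ be the number of blocks of $\lambda$ contained in $C\in\nu$.

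\begin{theorem}\label{first}
Let $\sigma$ be non-atomic. For $\lambda\in\UP(n,k)$ and $f\in\mathcal F(X^n)$,
\begin{equation}\label{mob}
W_k(Q_\lambda f_\lambda\Pi_{\pi_\lambda})=\sum_{\nu\ge\lambda}\ \prod_{C\in\nu}(-1)^{r_C-1}(r_C-1)!\ \rho^{\otimes n}(f\chi_{X_\nu}).
\end{equation}
If $Q\ne0$ a.e., then every monomial $W_k(g\Pi_\pi)$ with $g\in\mathcal F(X^k)$ and $\pi\in\mathfrak S_k$ lies in the strong closure of the algebra generated by the $\rho(\xi)$, $\xi\in\mathcal F(X)$.
\end{theorem}

\begin{proof}
Almost every point of $X^l$ has distinct coordinates. Hence, for $\mu\in\UP(n,l)$, the function $(\chi_{X_\nu})_\mu$ equals $1$ a.e.\ if $\mu\ge\nu$, and $0$ a.e.\ otherwise. Therefore
$$\rho^{\otimes n}(f\chi_{X_\nu})=\sum_{\mu\ge\nu}W_{|\mu|}(Q_\mu f_\mu\Pi_{\pi_\mu}),$$
and \eqref{mob} follows by M\"obius inversion in the lattice of partitions.

Given $\pi$, take $\lambda\in\UP(2k,k)$ with the blocks $\{b,2k+1-\pi^{-1}(b)\}$, so that $\pi_\lambda=\pi$. Every function in $\mathcal F(X^k)$ has the form $f_\lambda$. Choose $f$ with $f_\lambda=gQ_\lambda^{-1}\chi_{\{|Q_\lambda|>\varepsilon\}}$ in \eqref{mob}, and let $\varepsilon\to0$.
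\end{proof}

\begin{remark}
When all blocks of $\lambda$ are singletons, the coefficients in \eqref{mob} are those of the undeformed Stirling operators of the first kind. The deformation shows up elsewhere: an integral against $\rho(dx)\rho(dy)\rho(dx)$ no longer reduces to one against $\rho(dx)\rho(dy)$.
\end{remark}

\subsection{Discrete spaces}

Let $X$ be discrete and let $\sigma$ be the counting measure. In this case there is a finite inversion formula that uses the off-diagonal densities $\rho(x,y):=a^+(x)a^-(y)$. For $\tau\in\mathfrak S_n$, let $M(\tau):=\{j\mid\tau(j)<\tau(i)\text{ for all }i>j\}$.

\begin{proposition}
If $Q$ vanishes nowhere, then in every representation of the $Q$-CR,
\begin{multline*}
a^+(x_1)\dotsm a^+(x_n)\,a^-(y_1)\dotsm a^-(y_n)\\
=\sum_{\tau\in\mathfrak S_n}\ \prod_{\substack{i<j\\ \tau(i)<\tau(j)}}\frac1{Q(y_i,x_{\tau(j)})}\prod_{j\notin M(\tau)}\frac{-\delta(y_j,x_{\tau(j)})}{Q(y_j,y_j)}\prod_{j\in M(\tau)}\rho(x_{\tau(j)},y_j),
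\end{multline*}
where the last product is taken in increasing order of $j$.
\end{proposition}

\begin{proof}
Move $a^-(y_1)$ to the left past $a^+(x_n),\dots,a^+(x_2)$, using
$$a^+(x)a^-(y)=Q(y,x)^{-1}\big(a^-(y)a^+(x)-\delta(y,x)\big).$$
This gives $n$ terms, indexed by $r=1,\dots,n$. The $r$th term is the monomial of the same form with $x_r$ and $y_1$ deleted, multiplied on the left by $\prod_{l>r}Q(y_1,x_l)^{-1}$ and by one more factor. This factor is $\rho(x_1,y_1)$ if $r=1$, and $-\delta(y_1,x_r)/Q(y_1,y_1)$ if $r\ge2$. Put $\tau(1):=r$, note that $1\in M(\tau)$ if and only if $r=1$, and apply induction on $n$.
\end{proof}

The number of permutations with $|M(\tau)|=k$ is the unsigned Stirling number of the first kind. So, for a single point and $Q=1$, we recover $(a^+)^n(a^-)^n=\sum_ks(n,k)(a^+a^-)^k$.

\section{An open problem}\label{open}

Theorem \ref{main} applies to every $T$, but Theorem \ref{dich} concerns only $T=Q\Pi$. Consider the Fock representation of a general self-adjoint $T$ that satisfies the braid relation, with $G=1$.

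If $\|T\|<1$, the diagonal Katriel property holds if and only if $T$ is a multiplication operator. Sufficiency is clear from \eqref{Sdef}. For necessity, note that on $V_2$ we have $\rho(\xi)\rho(\psi)=W_2\big((\xi\psi)^{[1]}+\xi^{[1]}T\psi^{[1]}\big)$. Since $P_2$ is invertible, the symbol is unique, so $\xi^{[1]}T\psi^{[1]}$ is a multiplication operator. Now let $\xi=\psi$ increase to $1$.

For $\|T\|=1$, we do not know a description of all $T$ with this property. In particular, we do not know whether the property for $n=2$ implies it for all $n$, as it does for the $Q$-CR.

\appendix
\renewcommand{\thesection}{A}
\section*{Appendix: Invertibility of $a^-a^+$}
\setcounter{theorem}{0}
\setcounter{equation}{0}

For the Fock representation of the $q$-CR with finitely many modes, the following lemma is known, see \cite[Lemma 4.1]{DN}. We need it for all bounded representations. The factorization \eqref{fact} goes back to Zagier \cite{Zagier}, see also \cite{BS94}.

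\begin{lemma}\label{invert}
Let $G=1$, and let $T$ be independent of $m$, satisfy the braid relation, and have norm $t<1$. In every bounded representation, $a^-a^+$ is an invertible operator on $\HH\otimes V$.
\end{lemma}

\begin{proof}
For $k\ge2$, let $C_k:=T_1\dotsm T_{k-1}$. The braid relation gives $C_kT_i=T_{i+1}C_k$ for $i\le k-2$, and therefore $C_kR_{k-1}=(1\otimes R_{k-1})C_k$. We also have
$$R_k=R_{k-1}+C_k=1+T_1(1\otimes R_{k-1}).$$
Hence $R_kC_k=C_k+T_1C_kR_{k-1}$, and so
\begin{equation}\label{fact}
R_k(1-C_k)=(1-T_1C_k)R_{k-1}.
\end{equation}
Since $\|C_k\|\le t^{k-1}$ and $R_1=1$, it follows that each $R_k$ is invertible, with
$$\|R_k^{-1}\|\le c:=\prod_{j=1}^\infty\frac{1+t^j}{1-t^j}<\infty.$$

Define $K_1:=1$ and $K_{k+1}:=-R_{k+1}^{-1}T_1\dotsm T_k(K_k\otimes1)$. Then $\|K_k\|\le c^{k-1}t^{k(k-1)/2}$. Since $\|\tW_k(K)\|\le(\|a^+\|\,\|a^-\|)^{k-1}\|K\|$, the series $F:=\sum_{k\ge1}\tW_k(K_k)$ converges in norm. By Lemma \ref{leib},
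$$a^-a^+\sum_{k=1}^n\tW_k(K_k)=\sum_{k=1}^n\big(\tW_k(R_kK_k)-\tW_{k+1}(R_{k+1}K_{k+1})\big)=1-\tW_{n+1}(R_{n+1}K_{n+1}).$$
The last term tends to zero in norm, because $\|R_k\|\le(1-t)^{-1}$. Thus $a^-a^+F=1$.

Finally, the operators $(a^-)^*$ and $(a^+)^*$, taken as creation and annihilation operators respectively, form a bounded representation with $T^*$ in place of $T$. By what we have just proved, $(a^-a^+)^*$ also has a right inverse. Hence $a^-a^+$ is invertible.
\end{proof}

\end{document}
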